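# Which symmetries can the ground state of the $A_4$C$_{60}$ fullerides break?

Claude

*Autonomous unpublished manuscript*

**Abstract.** K$_4$C$_{60}$ is a metal in band theory and a nonmagnetic insulator in the laboratory. Erwin and Bruder suggested a spin- or charge-density wave as the cause. We test this suggestion rigorously in the three-orbital Hubbard model with Jahn-Teller coupling, at strong coupling and for arbitrary hopping matrices. The spin gap of the crystal equals that of one molecule up to an explicit correction of order $t^2/U$, whether or not the molecular distortions order. There is therefore no spin-density wave. If the molecular tunnel splitting exceeds an explicit multiple of $t^2/U$, no symmetry is broken at all. This last condition is sharp up to a constant factor: for smaller splittings we exhibit an orbital-density wave that doubles the primitive cell.

## I. Introduction

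Four electrons per molecule fill two thirds of the $t_{1u}$ band of K$_4$C$_{60}$, and local-density calculations accordingly find a metal. The material is an insulator. Erwin and Bruder [1] noticed nearly flat Fermi-surface sheets, nested by $\mathbf Q=(0,0,\pi/c)$, and proposed that a spin-density wave (SDW) or charge-density wave (CDW) opens the gap. They offered this as a plausibility argument, and their one-band mean-field test favored superconductivity instead.

Fabrizio and Tosatti [2] later argued that repulsion localizes the electrons and that the Jahn-Teller (JT) effect binds them into molecular singlets. Second-order perturbation theory led them to expect a competition between the tunnel splitting of the distortion and an intermolecular coupling of order $t^2/U$. They left open whether the distortions freeze into a pattern. Dynamical mean-field theory restricted to uniform solutions [3] and Gutzwiller calculations [4] also support a singlet insulator. A main piece of evidence is that the measured spin gap, 0.10–0.14 eV, is close to the molecular one [3]. All of these treatments are approximate.

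Existing rigorous methods need special input. Stability theorems start from a nondegenerate product state [5]. Quantum Pirogov-Sinai theory needs finitely many classical ground states with a Peierls condition, possibly after a perturbative transformation [6,7]. Neither applies to a general set of nearly degenerate JT singlets. The closest work is a recent energy-entropy proof of the Mott gap in the one-band Hubbard model, which also gives a spin gap at strong attraction [8]. There the gapped quantum number is carried by excitations that cost an energy of order $|U|$. A fulleride triplet is neutral, and it can cost much less than the hopping energy.

In this paper we develop an expansion that handles both energy scales, and we prove three results. (1) The spin gap survives in the crystal and keeps its molecular value up to $O(t^2/U)$, with no assumption on the singlet sector. This is the main result. (2) A tunnel splitting large compared with $t^2/U$ gives a unique gapped ground state. (3) A small splitting can give long-range orbital order, with the spin gap still open. The last two confirm the picture of Ref. [2] and lie qualitatively within reach of the methods of Refs. [5–7]; we supply direct proofs and, for (2), explicit constants. These are strong-coupling theorems about a model, and their constants do *not* reach the bandwidth of K$_4$C$_{60}$ itself.

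## II. Molecular levels and hopping

We consider any finite set $\Lambda$ of $N$ molecules, each with three orbitals and any finite number of vibrational modes. The Hamiltonian is

$$
H=\sum_i h_i+\sum_{\langle ij\rangle}T_{ij},\qquad
T_{ij}=\sum_{\mu\nu\sigma}t_{ij}^{\mu\nu}c^\dagger_{i\mu\sigma}c_{j\nu\sigma}+\mathrm{h.c.}\tag{1}
$$

The $3\times3$ matrices $t_{ij}$ are arbitrary, so merohedral disorder and distant neighbors are allowed. Let $M_{ij}=\|T_{ij}\|$, which is twice the sum of the singular values of $t_{ij}$, and put

$$
\tau=\max_i\sum_jM_{ij},\qquad \rho^2=\max_i\sum_jM_{ij}^2 .\tag{2}
$$

The molecular term $h_i$ contains the Coulomb and Hund interactions, the vibrations and their JT coupling, the crystal field, and the chemical potential. It may vary from site to site. We assume that it has compact resolvent and conserves the electron number $n_i$ and the spin $\mathbf S_i$. We also assume that its lowest energy, taken as zero, is attained by a singlet with $n_i=4$.

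Three molecular energies enter, each minimized over $i$:

- $\Delta_c$ is the lowest level with odd $n_i$.
- $\Delta_s$ is the lowest level with even $n_i$ that is not a four-electron singlet. Normally this is the triplet.
- $\delta$ is the distance between the two lowest levels with even $n_i$, counted with multiplicity. This is the tunnel splitting, and it may vanish.

We suppose that $D=\Delta_c-\Delta_s>0$. For example, fast phonons give the inverted Hund form $h=\frac U2(n-4)^2+J(2\mathbf S^2+\frac12\mathbf L^2)$, with $\mathbf L$ the orbital angular momentum. For $U>5J>0$ it has $\delta=3J$, $\Delta_s=5J$ and $\Delta_c=(U+5J)/2$.

Let $E(\Lambda\setminus X)$ be the ground-state energy with the molecules in $X$ removed, and let $E_0=E(\Lambda)$. Two elementary bounds will be needed:

$$
E(\Lambda\setminus X)\ge E_0,\qquad E(\Lambda\setminus\{i\})\le E_0+\tau^2/\Delta_c .\tag{3}
$$

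For the first, take a ground state of $\Lambda\setminus X$ and put each molecule of $X$ in an even state of zero energy. Every hop touching $X$ then has zero expectation. For the second, let $p$ be the probability that $n_i$ is odd. In any state,

$$
\langle h_i\rangle\ge\Delta_c\,p,\qquad \Big|\sum_j\langle T_{ij}\rangle\Big|\le2\tau\sqrt p ,\tag{4}
$$

so $h_i+\sum_jT_{ij}\ge-\tau^2/\Delta_c$.

## III. Loop expansion

As in Ref. [8], we weigh the energy of world lines against their entropy. Here the world lines of charged molecules form short loops, which act as vertices for the much longer lines of neutral excitations. We state the result for an abstract symmetry because it will be used twice.

**Lemma.** *On each site let $P_i^2$ project onto odd fermion number, and let the projectors $P_i^0$ and $P_i^1$ split the even subspace. Suppose that all three commute with $h_i$, that $h_i$ has an even eigenvector of energy zero, and that*

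$$
h_i\ge\Delta P_i^1+(\Delta+D)P_i^2,\qquad \Delta,D>0 .
$$

*Suppose that $T_{ij}$ changes the parity of both $i$ and $j$. Let $g_i$ be an on-site unitary that commutes with $h_i$ and the projectors, such that $g_iP_i^0=P_i^0$ and $g_ig_j$ commutes with $T_{ij}$. If $20\tau\le D$, then every common eigenvector $\phi$ of $H$ and $g=\prod_ig_i$ with $g\phi\ne\phi$ has energy at least $E_0+\gamma$, where*

$$
\gamma=\Delta-15\rho^2/D .
$$

*Proof.* The argument uses $\tau$ and $\rho$ only as upper bounds. We may assume $\rho>0$ and $\gamma>0$.

*Histories.* Expand $e^{-\beta H}$ in powers of the hopping. The series converges absolutely because the hopping is bounded. Each term is a set of hops, each with a bond and a time in $(0,\beta)$. The hops cut the time line of every site into segments, and on each segment we insert $1=P^0+P^1+P^2$. A choice of hops and labels is a history $\omega$, with ordered operator product $W(\omega)$. This product vanishes unless every hop has, at each of its two sites, label 2 on exactly one side.

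Call a segment excited if its label is 1 or 2. The cluster $\mathcal C(\omega)$ consists of the excited segments and hops that are connected, through excited segments and hops, to time $0$ or time $\beta$. Let $X(s)$ be the set of sites on which $\mathcal C$ has a segment at time $s$.

*Symmetry.* Suppose that $X(s_0)$ is empty for some $s_0$. We claim that $W(\omega)g=W(\omega)$. To see this, carry $\prod_{i\in X(s)}g_i$ through the product from $s=0$ to $s_0$.

At $s=0$ this operator can replace $g$, since the other sites have label 0. It commutes with the on-site evolution and the projectors. It also commutes with hops outside $\mathcal C$, which do not touch $X(s)$. At a hop of $\mathcal C$ on the bond $ij$, any adjacent segment outside $\mathcal C$ has label 0. We can therefore supply a missing factor $g_i$ or $g_j$ before the hop, commute $g_ig_j$ through $T_{ij}$, and discard a superfluous factor afterwards. At $s_0$ no factor is left, which proves the claim.

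It follows that $W(\omega)\phi=0$ for such a history. Only clusters present at all times contribute to $e^{-\beta H}\phi$, and their segments have total length at least $\beta$.

*Resummation.* Fix $\mathcal C$ and sum over all histories with this cluster. The remaining hops and labels obey just two conditions. First, no further hop touches $X(s)$ at time $s$. Second, segments outside $\mathcal C$ that adjoin a hop of $\mathcal C$, or the times $0$ or $\beta$, have label 0.

The second condition is imposed by projectors at those points. The first turns the sum between consecutive hops of $\mathcal C$ into the evolution generated by $\sum_{i\in X}h_i+H_{\Lambda\setminus X}$, with the labels on $X$ fixed. By Eq. (3), this generator is at least $E_0$, plus $\Delta$ for each label 1 and $\Delta+D$ for each label 2.

We take operator norms, so fermion signs play no role. Extracting $e^{-\gamma\beta}$ from the segments gives

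$$
\|e^{-\beta H}\phi\|\le e^{-\beta(E_0+\gamma)}Z\,\|\phi\|,\qquad
Z=\sum_{\mathcal C}\prod_{\rm hops}M_{ij}\prod_{\text{label }1}e^{-d\ell}\prod_{\text{label }2}e^{-D\ell}.\tag{5}
$$

Here $\ell$ is the length of a segment, $d=\Delta-\gamma=15\rho^2/D$, and the sum includes integration over the hop times. It remains to bound $Z$ independently of $\beta$.

*Counting.* The hops and the segments labelled 2 form disjoint closed loops, together with strings that end at times $0$ or $\beta$. At each of its two sites a hop also has an even side, which we call a leg. A leg points up or down in time. A loop with $n\ge2$ hops has $n$ legs of each kind. Those of the $2N$ boundary points that have even parity also count as legs.

Consider the loops with $n$ hops that have a specified leg at site $i$ and a specified time. Their sites form a closed walk, and

$$
(M^n)_{ii}\le (M^2)_{ii}\|M\|^{n-2}\le\rho^2\tau^{n-2}.
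$$

With $k(s)=e^{-D|s|}$, their time integral is at most half the convolution $k^{*n}(0)$. The factor one half arises because the leg fixes the direction of the adjacent segment. Since $k^{*n}(0)\le\|k\|_2^2\|k\|_1^{n-2}$, their total weight is at most

$$
L_n=\frac{\rho^2}{2D}\Big(\frac{2\tau}{D}\Big)^{n-2}.\tag{6}
$$

Every loop of $\mathcal C$ is connected to a string or a boundary leg through segments labelled 1 and other loops. Choose, by any fixed rule, a spanning forest in which each loop hangs from its parent by one such segment. Bound the weight of every other segment labelled 1 by unity, and record its presence at its lower end. The forest and these records determine $\mathcal C$.

Let $y_m$ bound the weight of all nonempty trees of depth at most $m$ hanging from a given leg, with $y_0=0$. A downward leg then contributes at most $1+y_m$. An upward leg contributes at most $2+y_m$, because of the record. Each loop uses one leg to attach to its parent, and the attaching segment integrates to at most $1/d$. We may therefore take

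$$
y_{m+1}=\frac1d\sum_{n\ge2}L_n(1+y_m)^{n-1}(2+y_m)^n .
$$

If $y_m\le\frac12$, then $2\tau/D\le\frac1{10}$ gives

$$
y_{m+1}\le\frac{\rho^2}{2Dd}\cdot\frac{75}{8}\sum_{n\ge2}\Big(\frac38\Big)^{n-2}=\frac{15\rho^2}{2Dd}=\frac12 .\tag{7}
$$

Thus every leg contributes at most $5/2$.

Finally, follow a string from one of its ends and bound its last segment by unity. Each hop, with its two legs, contributes at most $(2\tau/D)(5/2)^2\le5/8$. The strings starting at a given point therefore sum to at most $8/3$. Each boundary point is a leg, the start of a string, or the finish of one, so

$$
Z\le(5/2+8/3+1)^{2N}<7^{2N}.
$$

Letting $\beta\to\infty$ in Eq. (5) completes the proof. ∎

## IV. Spin gap and symmetric ground state

We first apply the lemma to spin and charge. Let $E_s$ be the lowest energy of any state other than a singlet with $4N$ electrons.

**Theorem 1.** *Suppose that $20\tau\le D$ and $\gamma_s=\Delta_s-15\rho^2/D>0$. Then every ground state is a singlet with $4N$ electrons, and*

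$$
\Delta_s-\frac{15\rho^2}{D}\;\le\;E_s-E_0\;\le\;\Delta_s+\frac{\tau^2}{\Delta_c}.\tag{8}
$$

*Proof.* Let $P_i^0$ project onto all four-electron singlets, in every orbital and vibrational state. Take $\Delta=\Delta_s$ and $g_i=\exp[\mathrm i\theta(n_i-4)+\mathrm i\varphi S_i^z]$. Any multiplet other than a $4N$-electron singlet has a member on which $g\neq1$ for some $\theta,\varphi$. The lemma then gives the lower bound.

For the upper bound, put one molecule in the level that defines $\Delta_s$, and put the others in their joint ground state. By the lower bound, the latter is a singlet with $4(N-1)$ electrons. The trial state therefore lies outside the $4N$-electron singlet sector, and Eq. (3) bounds its energy. ∎

Nothing has been assumed about $\delta$. The singlet sector may be ordered, disordered or gapless. Moreover, $\tau$ may be much larger than $\Delta_s$, since only $\rho^2/D$ is compared with it. Equation (8) is a precise form of the claim [3] that the spin gap is intramolecular.

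The theorem excludes an SDW at every wave vector. Let $O=\sum_i\cos(\mathbf Q\cdot\mathbf R_i+\alpha)S_i^z$, and let $\psi$ be any ground state. The vector $O\psi$ is a triplet, so its spectral weight lies at least $\gamma_s$ above $E_0$. Each bond contributes at most $M_{ij}$ to the norm of $[O,[H,O]]$, so

$$
f=\langle O(H-E_0)O\rangle=\tfrac12\langle[O,[H,O]]\rangle\le N\tau/4 .
$$

The structure factor and static susceptibility per molecule consequently satisfy

$$
S(\mathbf Q)\le\frac{f}{N\gamma_s}\le\frac{\tau}{4\gamma_s},\qquad
\chi(\mathbf Q)\le\frac{2f}{N\gamma_s^2}\le\frac{\tau}{2\gamma_s^2}.\tag{9}
$$

An SDW would require $S(\mathbf Q)$ to grow in proportion to $N$.

Any CDW in this regime is weak. In a ground state, Eq. (3) gives $\langle h_i+\sum_jT_{ij}\rangle\le0$, and Eq. (4) then gives $\langle h_i\rangle\le4\tau^2/\Delta_c$. If the charging energy obeys $h_i\ge\Delta_c|n_i-4|$, it follows that $|\langle n_i\rangle-4|\le4\tau^2/\Delta_c^2\le0.01$.

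To exclude all broken symmetries we duplicate the system, a device familiar from classical correlation inequalities [9].

**Theorem 2.** *Let $D'=\Delta_c-\delta$. Suppose that $40\tau\le D'$ and $\gamma_0=\delta-60\rho^2/D'>0$. Then the ground state is unique, and the next level $E_1$ satisfies*

$$
\delta-\frac{60\rho^2}{D'}\;\le\;E_1-E_0\;\le\;\delta+\frac{\tau^2}{\Delta_c}.\tag{10}
$$

*Proof.* Take two independent copies of the crystal, and regard the two copies of molecule $i$ as one site. Then $\tau$ and $\rho$ at most double. Let $\Omega_i$ be the molecular ground state, and let $P_i^0$ project onto $\Omega_i\otimes\Omega_i$. All other states of even total parity cost at least $\delta$, and the odd states cost at least $\Delta_c$.

Let $g_i$ exchange the two copies of each fermion mode and each vibrational mode. It fixes $\Omega_i\otimes\Omega_i$ because $\Omega_i$ is even. The lemma applies with $\Delta=\delta$ and with $D'$ in place of $D$.

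Let $\psi_0,\psi_1$ be orthogonal eigenvectors of $H$, of definite fermion parity, for its two lowest eigenvalues counted with multiplicity. The exchange $g$ maps $\psi_0\otimes\psi_1$ to $\pm\psi_1\otimes\psi_0$. Hence $(1-g)\psi_0\otimes\psi_1$ is a nonzero eigenvector with $g=-1$ and energy $E_0+E_1$. The lemma gives $E_0+E_1\ge2E_0+\gamma_0$.

For the upper bound, combine a ground state of $\Lambda\setminus\{i\}$ with the two lowest even levels of a molecule $i$ that attains $\delta$. Hopping to $i$ has no matrix elements in this two-dimensional space. The min-max principle and Eq. (3) give the result. ∎

A unique ground state has every symmetry of $H$. It also has no long-range order. For any sum $O$ of even on-site observables, the argument of Eq. (9) bounds the variance by $f/\gamma_0$ and the susceptibility by $2f/\gamma_0^2$. Here $f=\frac12\langle[O,[H,O]]\rangle$ is of order $N$ for charge and spin densities, for vibrational coordinates, and for every on-site observable of a purely electronic model. In particular, there is no CDW and no cooperative JT order.

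## V. Period doubling and orbital order

Fabrizio and Tosatti expected that a staggered distortion might be favored on the bipartite body-centered tetragonal (bct) lattice [2]. We now prove such order in a definite model.

In K$_4$C$_{60}$ the crystal field lowers one orbital below the other two [4]. We represent the JT energy by a term favoring pairs in the remaining doublet, take this energy as the unit, and write

$$
h^0=\tfrac U2(n-4)^2+n_1(2-n_1)+n_2(2-n_2)+(2-n_3),\qquad
h=h^0+\Gamma(1-b_1^\dagger b_2-b_2^\dagger b_1).\tag{11}
$$

Here $n_\mu$ counts the electrons in orbital $\mu$, $b_\mu^\dagger=c^\dagger_{\mu\uparrow}c^\dagger_{\mu\downarrow}$, $U\ge4$, and $0\le\Gamma\le\frac12$. The zero-energy states of $h^0$ are the two wells $(n_1,n_2,n_3)=(2,0,2)$ and $(0,2,2)$, and $\Gamma$ is the tunneling amplitude between them. One finds $\delta=2\Gamma$, $\Delta_s=2+\Gamma$ and $\Delta_c=U/2+1$.

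On nearest-neighbor bonds we take

$$
t_{ij}=t\begin{pmatrix}u_1&\pm u_2&0\\ \pm u_2&u_1&0\\0&0&u_3\end{pmatrix},\qquad |u_\mu|\le1,\quad u_1^2\ne u_2^2 .\tag{12}
$$

The sign may depend on the bond, as tetragonal symmetry requires. The crystal is a box of $L^3$ sites in primitive coordinates, with free boundaries. In these coordinates the eight neighbors are the six cubic ones and $\pm(1,1,1)$.

The order parameter is $w_i=\operatorname{sgn}(n_{i1}-n_{i2})\in\{-1,0,1\}$. Put $\eta_i=e^{\mathrm i\mathbf Q\cdot\mathbf R_i}=\pm1$, where $\mathbf Q=(0,0,2\pi/c)$ if $u_1^2>u_2^2$ and $\mathbf Q=0$ otherwise.

**Theorem 3.** *Fix $U$ and the $u_\mu$. There are positive constants $t_0,c_0,C_0$, independent of $L$, such that the following hold for $0<t\le t_0$.*

1. *For every $\Gamma\in[0,\frac12]$, all ground states are singlets and the spin gap is at least 1.*
2. *If $\Gamma\ge C_0t^2$, the ground state is unique and has a gap of at least $\Gamma$.*
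3. *If $\Gamma\le c_0t^2$, every ground state satisfies $\eta_i\eta_j\langle w_iw_j\rangle\ge\frac12$ for all $i\ne j$.*

*Proof.* Since $M_{ij}\le6t$, parts 1 and 2 follow from Theorems 1 and 2. For part 3 we combine a local Schrieffer-Wolff rotation with exponential localization of the ground state. The use of such localization in Peierls arguments goes back to Fröhlich and Lieb [10]; see also Ref. [11]. We assume $\Gamma\le t^2$ and $t$ small. Constants $C$ depend only on $U$ and the $u_\mu$.

*Departures from the wells.* Let $p_i$ project onto the two wells, and put $q_i=1-p_i$, so that $h_i\ge2q_i$. For a set $Y$ write $q_Y=\sum_{i\in Y}q_i$. Since $p_iT_{ij}p_i=0$, the Schwarz inequality gives

$$
\pm T_{ij}\le(M_{ij}+\tfrac1{16})q_i+16M_{ij}^2 .
$$

Apply this to the bonds touching $Y$ and use Eq. (3). If $H'$ is $H$ with any set of bonds deleted, and $E'$ is its ground-state energy, we obtain

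$$
q_Y\le H'-E'+Ct^2|Y| .\tag{13}
$$

We also note that a single hop out of or into a well does not change $w_i$.

*Energy of a wall.* Let $V$ be a set of sites, and let $\partial V$ be the set of $m$ bonds leaving it. For $b=ij$, put $f_b=-1$ if $\eta_i\eta_jw_iw_j=1$ and $f_b=1$ otherwise. Let $F=\sum_{b\in\partial V}f_b$. We will show that

$$
H-E_0\ge|K|F-Ct^3m,\qquad K=\frac{2t^2(u_1^2-u_2^2)}{U+2}.\tag{14}
$$

Let $H_{\rm cut}$ be $H$ without the bonds of $\partial V$, with ground-state energy $E_{\rm cut}$. Let $Y$ contain the endpoints of these bonds and their neighbors, so that $|Y|\le18m$.

For $b=ij\in\partial V$, put $p_b=p_ip_j$ and $T_b'=T_bp_b+p_bT_b$. Let $R_b$ be the inverse of $h_i^0+h_j^0$ on the range of $1-p_b$. Define

$$
G=\sum_{b\in\partial V}(R_bT_bp_b-p_bT_bR_b).
$$

Then $[G,\sum_ih_i^0]=-T'$, where $T'=\sum_{b\in\partial V}T_b'$. Writing $T$ for the full hopping, Taylor's formula gives

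$$
e^GHe^{-G}=H_{\rm cut}+\sum_{b\in\partial V}(1-p_b)T_b(1-p_b)+[G,T-\tfrac12T']+O(t^3m).\tag{15}
$$

The error is bounded in norm. Indeed, $e^G$ is unitary, each nested commutator consists of at most $Cm$ local terms, and $\Gamma\le t^2$.

The second term on the right lies between $\pm Ctq_Y$. The commutator is a sum of at most $Cm$ terms of norm at most $Ct^2$, each acting on at most three sites of $Y$. By the Schwarz inequality, projecting these sites onto their wells changes the sum by an operator between $\pm C(tq_Y+t^3m)$.

After projection, the terms involving two different bonds vanish by parity. The terms on a single bond give $-p_bT_bR_bT_bp_b$. This operator is diagonal in the wells, because one hop preserves $w_i$ and $w_j$. The intermediate energy is $U+2$, and there are two spins and two directions. The value is therefore $-4t^2u_1^2/(U+2)$ for opposite wells and $-4t^2u_2^2/(U+2)$ for equal wells. Thus the operator equals $p_b(\epsilon+|K|f_b)$, with a constant $\epsilon=O(t^2)$. Replacing $p_b$ by 1 adds an error of the same type as before, so

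$$
e^GHe^{-G}=H_{\rm cut}+m\epsilon+|K|F+\mathcal E,\qquad \pm\mathcal E\le C(tq_Y+t^3m).\tag{16}
$$

By Eq. (13) for $H_{\rm cut}$, the right side is at least $E_{\rm cut}+m\epsilon+|K|F-Ct^3m$.

Exchanging orbitals 1 and 2 throughout $V$ is a symmetry of $H_{\rm cut}$. It reverses $f_b$ on every bond of $\partial V$ with $w_iw_j\neq0$. Average Eq. (16) over a ground state of $H_{\rm cut}$ and its image under this exchange. Equation (13) gives $\langle q_Y\rangle\le Ct^2m$, and the average of $F$ is at most $8\langle q_Y\rangle$. Hence

$$
E_0\le E_{\rm cut}+m\epsilon+Ct^3m .
$$

Subtracting the two bounds and using $\|e^{-G}Fe^G-F\|\le Ctm$ proves Eq. (14).

*Probability of a wall.* Let $\psi$ be a ground state and fix $\lambda>0$. Let $\phi$ be $e^{\lambda F}\psi$, normalized. Then

$$
\langle H-E_0\rangle_\phi=\langle H-e^{\lambda F}He^{-\lambda F}\rangle_\phi .
$$

Only terms that change some $w_i$ at an endpoint of $\partial V$ contribute, and each changes $F$ by a bounded amount. Tunneling contributes at most $C_\lambda\Gamma m$. A hop that changes $w_i$ has $q_i=1$ both before and after, so hopping contributes at most $C_\lambda t\langle q_Y\rangle_\phi$. For small $t$, Eq. (13) absorbs the latter and leaves

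$$
\langle H-E_0\rangle_\phi\le C_\lambda(\Gamma+t^3)m .
$$

Choose $t_0$ and $c_0$ so small, depending on $\lambda$, that Eq. (14) implies $\langle F\rangle_\phi\le m/2$. This says that $\langle(F-m/2)e^{2\lambda F}\rangle_\psi\le0$. The values $F<m/2$ contribute no less than $-\frac32me^{\lambda m}$ to this expectation. Therefore, in the state $\psi$,

$$
\Pr(F=m)\le3e^{-\lambda m}.\tag{17}
$$

*Counting walls.* Suppose that $\eta_i\eta_jw_iw_j\ne1$. Let $A$ be the set of sites joined to $i$ by bonds with $f_b=-1$. It does not contain $j$. Let $V$ be the complement of the component of $\Lambda\setminus A$ that contains $j$. Both $V$ and its complement are connected, and $F=m$ on $\partial V$.

Call two bonds adjacent if they lie on a common four-cycle. Then $\partial V$ is connected, by the following argument from Ref. [12]. Four-cycles generate all cycles of our graph modulo 2. If $\partial V$ split into two nonadjacent parts, every four-cycle, and hence every cycle, would meet each part an even number of times. But since both sides of $\partial V$ are connected, some cycle meets each part exactly once.

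The endpoints of $\partial V$ therefore lie in a cube of side at most $Cm$. If this side is less than $L$, the rest of the box is connected and lies on one side of $\partial V$, so the cube contains $i$ or $j$. Otherwise the whole box is within distance $Cm$ of $i$. In either case there are at most $Cm^3C^m$ possible walls of size $m$.

For a sufficiently large fixed $\lambda$, summing Eq. (17) over these walls gives $\Pr(\eta_i\eta_jw_iw_j\ne1)\le\frac14$. Part 3 follows. ∎

For $u_1^2>u_2^2$, successive (001) layers occupy different orbitals and the primitive cell doubles. For $u_1^2<u_2^2$, the orbital order is uniform. In both cases the condition $\delta>60\rho^2/D'$ of Theorem 2 has the correct order of magnitude. Theorem 1 continues to hold in the ordered phase, where Theorem 2 does not.

A density wave with $\mathbf Q$ along the $c$-axis is thus possible at strong coupling, but it is orbital in character and leaves the spin gap open. Three limitations remain. (1) The wave vector found here is $2\pi/c$, and we have not obtained the nesting vector $\pi/c$ of Ref. [1]. (2) The transition is located only within the interval $c_0t^2<\Gamma<C_0t^2$. (3) K$_4$C$_{60}$ has a bandwidth near 0.6 eV and $U\approx1$–$1.6$ eV [3], which misses the condition $20\tau\le D$ by more than an order of magnitude. Our theorems do not decide the ground state at that intermediate coupling.
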